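\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\medbreak\refstepcounter{para}\noindent\textbf{(\thepara) #1.}\ }
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bd}{\mathbf d}
\newcommand{\tw}{\langle\Omega\rangle}

\begin{document}
\begin{center}
{\LARGE\scshape On Frobenius strata of complete flag type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
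\end{center}

\section{Introduction}

Fix a smooth projective curve $X$ of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$, with relative Frobenius $F:X\to X'$. Sorting the stable bundles $V$ of rank $r$ on $X'$ by the Harder--Narasimhan polygon of $F^*V$ divides their moduli space into the \emph{Frobenius strata}. One wants to know which strata are non-empty, and what their dimensions are.

Joshi, Ramanan, Xia and Yu \cite{JRXY} answered both questions for $p=r=2$. Rank two in odd characteristic belongs to Mochizuki's theory (\cite{M}; see also \cite{O}, \cite{LP}), and Li \cite{Li} treated $p=r=3$ in genus two. In arbitrary rank, most work concerns the highest stratum, that of dormant opers. Joshi and Pauly \cite{JP1} proved its finiteness for fixed determinant, and related it to a Quot scheme when $p$ is large in terms of $r$ and $g$. Wakabayashi \cite{W1} counted its points on a general curve, and studied a parabolic version in \cite{W2}. See \cite{JP2} for results and conjectures on larger instability loci.

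In this paper we answer both questions, for every $p$, every $r$ and every curve, for the polygons that we call \emph{steep}. These have $r$ distinct slopes $d_1<\dots<d_r$ with $d_{i+2}-d_i>2g-2$ for all $i$. On a non-empty stratum the gaps $d_{i+1}-d_i$ lie in $[0,2g-2]$ (cf.\ \cite{SB}), and steepness defines a region of full dimension in this cube. It includes the oper polygon and all unstable polygons of rank two. For the other polygons with $r$ distinct slopes, our results describe the closed part of the stratum on which the filtration satisfies Griffiths transversality.

The main result is a local-global principle (\ref{classification}). The graded bundle of $F^*V$ is a chain of line bundles $L_i$ with maps $L_{i+1}\to L_i\otimes\Omega^1_X$. At a point $x$ where these maps vanish to orders $m_1,\dots,m_{r-1}$, put $e_i=(i-1)+m_1+\dots+m_{i-1}$. We prove that \emph{a chain with increasing degrees, non-zero maps and total degree divisible by $p$ comes from a stable bundle if and only if, at every point, $e_1,\dots,e_r$ are distinct modulo $p$}. The bundles giving that chain form finitely many affine spaces, each of dimension $\sum_x\sum_{i<j}\lfloor (e_j-e_i)/p\rfloor$.

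This yields a non-emptiness criterion and an exact dimension formula (\ref{dimension}). By analogy with Simpson's stratification of the moduli of connections \cite{S}, one expects a stratum to have the dimension of the corresponding space of chains. We show in (\ref{threshold}) that \emph{this holds for all steep strata in all genera if and only if $p>r^2/4$}. For $r\le p\le r^2/4$, every curve with $2g-2>p$ has strata that are too large, by an amount growing linearly with $g$. If also $r<p$, some of these strata are not equidimensional.

We do not determine the whole stratification. Polygons with a repeated slope are not treated, nor is the non-transversal part of a stratum that is not steep.

As in \cite{JRXY} and \cite{JP1}, we realize $V$ as a subsheaf of $F_*L$. We then treat it as a linear series, using Wronskians as in \cite{SV} and the Pl\"ucker formula as in \cite{EH}. Finiteness comes from a projective variety on which a differential operator must be constant, a version of the argument for dormant opers (\cite{M}, \cite{JP1}, \cite{W1}). Existence comes from a parabolic form of a lemma of Hirschowitz \cite{H}, which we prove with the help of Laumon's very stable bundles \cite{La}. The device of lifting the Quot scheme to characteristic zero appears in \cite{W1}.

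\section{Generalities}

\para{Notations}
We write $\Omega=\Omega^1_X$ and identify the points of $X$ and $X'$. Always $r\ge2$, and loci in moduli spaces carry their reduced structure. For a bundle $V$ on $X'$, the pull-back $F^*V$ has a canonical connection $\nabla$. By Cartier's theorem \cite[Theorem 5.1]{K}, the $\nabla$-stable sub-bundles and horizontal endomorphisms of $F^*V$ are the pull-backs of the sub-bundles and endomorphisms of $V$. For a line bundle $L$ on $X$, the bundle $F_*L$ has rank $p$ and degree $\deg L+(p-1)(g-1)$. We denote by $\Quot^{r,d}(G)$ the projective scheme of subsheaves of $G$ of rank $r$ and degree $d$.

\para{The strata}\label{strata}
Let $\bd=(d_1<\dots<d_r)$ be integers with $\sum d_i=pd$, $d\in\mathbb Z$. Put
\[
n_i=2g-2-(d_{i+1}-d_i),\qquad n=(n_1,\dots,n_{r-1}),\qquad |n|=\sum n_i .
\]
Let $\cM(\bd)$ be the locus of stable bundles $V$ of rank $r$ and degree $d$ for which the Harder--Narasimhan filtration
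\[
E=F^*V=E^0\supset E^1\supset\dots\supset E^r=0
\]
has as quotients line bundles $L_i=E^{i-1}/E^i$ of degrees $d_i$.

In a family of such bundles over a reduced base, these filtrations form a flag of sub-bundles. Indeed, the relative Quot scheme containing $E^i$ is proper and bijective over the base, and it is unramified because $\Hom(E^i,E/E^i)=0$. So it is isomorphic to the base.

A flag is \emph{transversal} if $\nabla E^i\subset E^{i-1}\otimes\Omega$ for all $i\geq1$. Let $\cS(\bd)\subset\cM(\bd)$ be the closed locus where this holds. The obstruction is a collection of $\cO_X$-linear maps $E^i\to(E/E^{i-1})\otimes\Omega$, and the $i$-th of them vanishes if $d_{i+1}>d_{i-1}+2g-2$. Hence
\[
\cS(\bd)=\cM(\bd)\quad\text{when $\bd$ is steep.}
\]

For $V\in\cS(\bd)$, the connection induces linear maps $\theta_i:L_{i+1}\to L_i\otimes\Omega$. If $\theta_i$ were zero, $E^i$ would descend to a sub-bundle destabilizing $V$. So $\theta_i$ has a divisor $D_i$, of degree $n_i$. In particular $\cS(\bd)$ is empty unless all $n_i\ge0$, which we assume from now on. Since universal bundles exist \'etale locally, we obtain a morphism
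\[
\gamma:\cS(\bd)\longrightarrow B=\Pic^{d_1}(X)\times\prod_i \operatorname{Sym}^{n_i}X,
\qquad V\mapsto(L_1,D_1,\dots,D_{r-1}).
\]
The variety $B$ is the space of chains. Its dimension is $g+|n|$.

\para{Exponents}\label{exponents}
An \emph{exponent sequence} is a sequence of integers $0\le e_1<\dots<e_r$ that are distinct modulo $p$. Put
\[
w(e)=\sum_i(e_i-i+1),\qquad
\ell(e)=\sum_{i<j}\Big\lfloor\frac{e_j-e_i}{p}\Big\rfloor .
\]
We call $e$ \emph{trivial} if $e=(0,1,\dots,r-1)$. Write $e_i=pq_i+a_i$ with $0\le a_i<p$, and let $\bar e$ be the sequence of the $a_i$ in increasing order. Then $w(e)=w(\bar e)+p\sum q_i$.

Let $\Lambda\subset k[[t]]$ be a $k[[t^p]]$-submodule of rank $r$. In each residue class modulo $p$ that occurs among the orders of its elements, choose an element of least order. The chosen elements are independent over $k[[t^p]]$, because their orders are incongruent. They generate $\Lambda$, by successive approximation. So they form a basis $v_1,\dots,v_r$, and their orders form an exponent sequence $e$, the \emph{exponents} of $\Lambda$. The saturation of $\Lambda$ in $k[[t]]$ has basis $t^{-pq_i}v_i$ and exponents $\bar e$.

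\begin{lem}
Let $e$ be an exponent sequence and $\bar\Lambda$ a module with exponents $\bar e$. The submodules of $\bar\Lambda$ with exponents $e$ form an affine space of dimension $\ell(e)$.
\end{lem}

\begin{proof}
This is the usual description of a Schubert cell in the affine Grassmannian. For $a\in\bar e$ choose $u_a\in\bar\Lambda$ of order $a$, and put $u_{a+pq}=t^{pq}u_a$ for $q\ge0$. These elements form a topological $k$-basis of $\bar\Lambda$. By Gaussian elimination, a submodule with exponents $e$ has a unique basis
\[
v_i=u_{e_i}+\sum_{j>i}\ \sum_{\substack{e_i<b<e_j\\ b\equiv e_j\ (p)}}c_{ib}\,u_b ,
\]
and the $c_{ib}$ are regular functions of the submodule. Conversely, any choice of the $c_{ib}$ gives a submodule with exponents $e$. The pair $(i,j)$ contributes $\lfloor(e_j-e_i)/p\rfloor$ coefficients.
\end{proof}

\para{The Wronskian flag}\label{wronski}
Let $V\subset F_*L$ be a subsheaf of rank $r$. Completing at $x\in X$ gives exponents $e(x)$. Choose a local coordinate $t$ at $x$ and a trivialization of $L$, and put $\partial=d/dt$. Let $\lambda_i:E=F^*V\to\cO_X$ be the linear extension of $v\mapsto\partial^iv$, and put
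\[
E^j=\ker\lambda_0\cap\dots\cap\ker\lambda_{j-1}.
\]
These sub-bundles do not depend on the choices. They are induced by the canonical filtration of $F^*F_*L$ \cite[5.3]{JRXY}.

\begin{lem}
The $E^j$ form a transversal complete flag, with
\begin{equation}\label{degrees}
\deg(E^{j-1}/E^j)=\deg L+(j-1)(2g-2)-\sum_x(e_j(x)-j+1).
\end{equation}
The map $\theta_j$ vanishes at $x$ to order $e_{j+1}(x)-e_j(x)-1$. Moreover,
\begin{equation}\label{plucker}
\sum_x w(e(x))=r\deg L+r(r-1)(g-1)-p\deg V .
\end{equation}
\end{lem}

\begin{proof}
Consider $j$ power series whose orders $b_1,\dots,b_j$ are distinct modulo $p$. Their Wronskian has order exactly $\sum b_i-\binom j2$, since its leading coefficient is a non-zero multiple of the Vandermonde determinant of the $b_i$.

Apply this to subsets of the basis $v_1,\dots,v_r$ at $x$. It shows that $(\lambda_0,\dots,\lambda_{j-1})$ has rank $j$, and that the determinant of $E/E^j\to\cO_X^j$ has order $\sum_{i\le j}(e_i(x)-i+1)$. Thus $\lambda_{j-1}$ gives a global injection
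\[
E^{j-1}/E^j\longrightarrow L\otimes\Omega^{j-1}
\]
vanishing to order $e_j(x)-j+1$ at $x$. This proves \eqref{degrees}, and \eqref{plucker} follows by summation.

The Leibniz rule gives $\lambda_i(\nabla_\partial u)=\partial\lambda_i(u)-\lambda_{i+1}(u)$. For $u\in E^j$ it follows that $\nabla_\partial u\in E^{j-1}$ and $\lambda_{j-1}(\nabla_\partial u)=-\lambda_j(u)$. This gives transversality and the order of $\theta_j$.
\end{proof}

\section{A general construction}

In this section $C$ is a smooth projective curve of genus $g\ge2$ and $S\subset C$ is a finite set. We construct subsheaves of an arbitrary bundle that satisfy Schubert conditions along $S$. In (\ref{filtered}) and (\ref{vanishing}) the ground field is algebraically closed, uncountable and of characteristic zero.

\para{Filtered bundles}\label{filtered}
A \emph{filtered bundle} $P$ is a bundle with a finite decreasing filtration $(P_x^a)_{a\in\mathbb Z}$ of each fiber over $S$. Its \emph{weights} at $x$ are the integers $a$, counted with multiplicity $\dim P_x^a/P_x^{a+1}$. Sub-bundles and quotients carry the induced filtrations. We write $\Hom(P,Q)$, $\Ext^1(P,Q)$ and $\chi(P,Q)$ for the cohomology groups and Euler characteristic of the sheaf of maps preserving the filtrations. By Riemann--Roch,
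\[
\nu(P,Q):=\frac{\chi(P,Q)}{\rk P\,\rk Q}=\mu(Q)-\mu(P)-(g-1)-\sum_{x\in S}\varepsilon_x(P,Q).
\]
Here $\mu$ is the ordinary slope, and $\varepsilon_x(P,Q)$ is the proportion of pairs $(a,b)$ of weights of $P$ and $Q$ with $a>b$. Since $a>c$ implies $a>b$ or $b>c$, we have
\begin{equation}\label{triangle}
\nu(P_1,P_3)\ge\nu(P_1,P_2)+\nu(P_2,P_3)+g-1 .
\end{equation}
Let $P\tw$ be $P\otimes\Omega^1_C(S)$ with all weights lowered by one. Serre duality reads $\Ext^1(P,Q)^*=\Hom(Q,P\tw)$.

Filtered bundles of given rank, degree and weights form a smooth irreducible stack. Pairs $A\subset P$ with given invariants also form a smooth stack, and the differential of the map forgetting $A$ has cokernel $\Ext^1(A,P/A)$. By generic smoothness, a very general $P$ therefore satisfies
\begin{equation}\label{generic}
\Ext^1(A,P/A)=0,\quad\text{that is,}\quad\Hom(P/A,A\tw)=0,
\end{equation}
for every sub-bundle $A$.

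\begin{lem}
If $P$ satisfies \eqref{generic} and $0\ne A_1\subsetneq A_2\subsetneq P$ are sub-bundles, then $\Hom(A_1,P/A_2)\ne0$.
\end{lem}

\begin{proof}
Put $P_1=A_1$, $P_2=A_2/A_1$, $P_3=P/A_2$ and $\chi_{ij}=\chi(P_i,P_j)$. By \eqref{generic}, $\chi_{12}+\chi_{13}\ge0$ and $\chi_{13}+\chi_{23}\ge0$. If $\chi_{13}\le0$, then $\chi_{12}\ge0$ and $\chi_{23}\ge0$, contradicting \eqref{triangle}. So $\chi_{13}>0$.
\end{proof}

\para{A vanishing lemma}\label{vanishing}
We need the parabolic form of Hirschowitz's lemma only for unequal ranks.

\begin{lem}
Let $(V,W)$ be a very general pair of non-zero filtered bundles with given invariants. If $\rk V\ne\rk W$ and $\chi(V,W)=0$, then $\Ext^1(V,W)=0$.
\end{lem}

\begin{proof}
Otherwise there are non-zero filtered maps $\varphi:V\to W$ and $\psi:W\to V\tw$. The dimension of $\Hom(V,W)$ is constant near a general pair, so $\varphi$ extends to every first-order deformation of the pair. Hence composition with $\varphi$ gives the zero map from $\Ext^1(V,V)$ and from $\Ext^1(W,W)$ to $\Ext^1(V,W)$. By Serre duality, $\psi\varphi=0$ and $\varphi\psi=0$.

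Let $V_1\tw$ and $W_1$ be the saturations of the images of $\psi$ and $\varphi$. Put $V_2=\ker\varphi$ and $W_2=\ker\psi$. Then
\[
0\ne V_1\subset V_2\subsetneq V,\qquad 0\ne W_1\subset W_2\subsetneq W,
\]
and the filtered maps $V/V_2\to W_1$ and $W/W_2\to V_1\tw$ are generically isomorphisms. As $\rk V\ne\rk W$, either $V_1\ne V_2$ or $W_1\ne W_2$.

In the first case, Lemma \ref{filtered} gives a non-zero map $V_1\to V/V_2$. The composite
\[
W/W_1\to W/W_2\to V_1\tw\to(V/V_2)\tw\to W_1\tw
\]
is then non-zero, contradicting \eqref{generic} for $W$. In the second case the same lemma gives a non-zero composite
\[
V/V_1\to V/V_2\to W_1\to W/W_2\to V_1\tw ,
\]
contradicting \eqref{generic} for $V$.
\end{proof}

\para{Subsheaves with Schubert conditions}\label{schubert}
Now let $C$ be defined over $k$.

\begin{prop}
Let $G$ be a bundle of rank $N$ on $C$, with a complete flag $G|_x=G_x^0\supset\dots\supset G_x^N=0$ at each $x\in S$. Let $0<r<N$ with $2r\ne N$. Suppose given integers $0\le a_1(x)<\dots<a_r(x)<N$ and $d$ such that
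\[
r\deg G-Nd-r(N-r)(g-1)=\sum_{x\in S}\sum_i(a_i(x)-i+1).
\]
Then there is $V\in\Quot^{r,d}(G)$ such that $V|_x\to G_x^0/G_x^{a_i(x)}$ has rank at most $i-1$, for all $x\in S$ and all $i$.
\end{prop}

\begin{proof}
The curve, the points, the bundle and the flags lift to the Witt ring $W(k)$. The rank conditions define a closed subscheme of the relative Quot scheme, which is projective over $W(k)$. It suffices to show that its generic fiber is non-empty. So we may work over a field as in (\ref{filtered}).

Take a very general pair $(V,W)$, where $V$ has rank $r$, degree $d$ and weights $a_i(x)$, and $W$ has rank $N-r$, degree $\deg G-d$ and the complementary weights in $\{0,\dots,N-1\}$. Exactly $a_i(x)-i+1$ weights of $W$ are less than $a_i(x)$. The hypothesis therefore says that $\chi(V,W)=0$. By (\ref{vanishing}), $\Ext^1(V,W)=0$.

Hence the map forgetting the sub-bundle is smooth at the pair $V\subset V\oplus W$. So a general flagged bundle of rank $N$ and degree $\deg G$ has a sub-bundle of degree $d$ with weights $a_i(x)$. Such a sub-bundle satisfies the rank conditions. Having a subsheaf that satisfies them is a closed condition, because relative Quot schemes are projective. Since the stack of flagged bundles is irreducible, the condition holds for $G$.
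\end{proof}

\section{A detailed study of the strata of complete flag type}

\para{Subsheaves with prescribed exponents}\label{prescribed}
The Pl\"ucker formula \eqref{plucker} is the only global restriction on exponents.

\begin{thm}
Let $L$ be a line bundle on $X$. Let $e(x)$, $x\in X$, be exponent sequences of length $r$, almost all trivial, and suppose that
\[
\sum_xw(e(x))=r\deg L+r(r-1)(g-1)-pd
\]
for an integer $d$. Then the locus in $\Quot^{r,d}(F_*L)$ of subsheaves with these exponents is a non-empty finite disjoint union of affine spaces of dimension $\sum_x\ell(e(x))$. If $r=p$, it is a single affine space.
\end{thm}

\begin{proof}
Call the locus $Y$, and let $S$ be the set of points where $e(x)$ is non-trivial.

Suppose first that $e_r(x)<p$ for all $x$, so that the members of $Y$ are saturated. We show that $Y$ is finite and non-empty. If $r=p$, then $Y=\{F_*L\}$. So let $r<p$. The fiber of $F_*L$ at $x$ is $L_x/t^pL_x$, and the powers of $t$ give it a complete flag. For a subsheaf $V$ and $a\le p$, the rank of $V|_x\to L_x/t^aL_x$ is the number of exponents of $V$ at $x$ that are less than $a$. So the rank conditions of (\ref{schubert}), with $a_i(x)=e_i(x)$, say that the $i$-th exponent of $V$ at $x\in S$ is at least $e_i(x)$. By \eqref{plucker}, all these inequalities must be equalities, and the exponents outside $S$ must be trivial. Thus the rank conditions define exactly $Y$, and $Y$ is projective.

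Since $2\le r<p$, the prime $p$ is odd and $2r\ne p$. Also
\[
r\deg F_*L-pd-r(p-r)(g-1)=r\deg L+r(r-1)(g-1)-pd .
\]
Hence $Y\ne\emptyset$ by (\ref{schubert}).

Let $Y_0$ be a connected component of $Y$, with universal subsheaf $\mathcal V$. Choose a non-empty affine open set $U\subset X\smallsetminus S$ with an \'etale coordinate and a trivialization of $L$. The exponents are trivial on $U$, so $\lambda_0,\dots,\lambda_{r-1}$ form a basis of the dual of $F^*\mathcal V$ over $U\times Y_0$. Write $\lambda_r=\sum_{i<r}c_i\lambda_i$. As $Y_0$ is reduced, connected and projective, the $c_i$ lie in $\cO(U\times Y_0)=\cO(U)$. So the generic fibers of all $V\in Y_0$ consist of solutions of one equation
\[
\partial^rv=\sum_{i<r}c_i\,\partial^iv .
\]
Its solutions in $k(X)$ form a space of dimension at most $r$ over the field of constants $k(X')$. Thus all $V\in Y_0$ have the same generic fiber. They are saturated, so $Y_0$ is a point.

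In general, the saturation of a member of $Y$ has exponents $\bar e(x)$. Since $w(\bar e)\equiv w(e)\pmod p$, these sequences satisfy the hypothesis of the theorem for another value of $d$. By the first case, the sub-bundles $\bar V$ with these exponents form a non-empty finite set. Then $Y$ is the disjoint union of the closed subsets $\{V\in Y:V\subset\bar V\}$. Each is the product over $x\in S$ of the affine spaces of Lemma \ref{exponents}.
\end{proof}

\para{The basic construction}\label{basic}
Let $V\subset F_*L$ be a subsheaf whose Wronskian flag has quotients of degrees $d_1<\dots<d_r$. That flag is then the Harder--Narasimhan filtration of $F^*V$.

Let $W\subset V$ have rank $s$, with $0<s<r$. At each point, the $j$-th exponent of $W$ is at least that of $V$. Applying \eqref{degrees} to $W$ and to $V$ gives
\[
p\deg W\le d_1+\dots+d_s<\frac sr\,p\deg V .
\]
So $V$ is stable, and $V\in\cS(\bd)$.

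\para{Exhaustion}\label{exhaustion}
Conversely, let $V\in\cS(\bd)$. The quotient map $F^*V\to L_1$ has an adjoint $V\to F_*L_1$. If $W$ is the kernel of the adjoint, then $F^*W$ is $\nabla$-stable and lies in $E^1$. Since $\theta_j\ne0$, we have
\[
E^{j+1}=\ker\bigl(\nabla:E^j\to(E/E^j)\otimes\Omega\bigr)\qquad(1\le j<r).
\]
By induction $F^*W\subset E^r=0$. So $V$ is a subsheaf of $F_*L_1$, and in particular $r\le p$.

The Wronskian flag of this subsheaf starts with $E^1$ and obeys the same recursion, so the two flags coincide. Surjectivity of $F^*V\to L_1$ means that $e_1(x)=0$ for all $x$. Finally, the quotient map is unique up to a scalar, so $V$ determines the subsheaf.

\para{Classification}\label{classification}
To $m\in\mathbb Z_{\ge0}^{r-1}$ attach the integers
\[
e_i=(i-1)+m_1+\dots+m_{i-1},\qquad 1\le i\le r .
\]
Call $m$ \emph{regular} if they are distinct modulo $p$, and then put $\ell(m)=\ell(e)$. The zero vector is regular exactly when $r\le p$.

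\begin{thm}
Let $b=(L,D_1,\dots,D_{r-1})\in B$, and put $m(x)=(\mult_xD_i)_i$. The fiber $\gamma^{-1}(b)\subset\cS(\bd)$ is non-empty if and only if $m(x)$ is regular for every $x\in X$. In that case it is a finite disjoint union of affine spaces of dimension $\sum_x\ell(m(x))$, and a single affine space if $r=p$.
\end{thm}

\begin{proof}
Let $e(x)$ be attached to $m(x)$. By (\ref{wronski}), (\ref{basic}) and (\ref{exhaustion}), the fiber is the locus of subsheaves of $F_*L$ with exponents $e(x)$. Both constructions work in families by (\ref{strata}), so this identification is an isomorphism of varieties. Regularity is therefore necessary.

For sufficiency, the definition of the $n_i$ gives
\[
d_j=\deg L+(j-1)(2g-2)-\sum_x(e_j(x)-j+1).
\]
Summing over $j$ and using $\sum d_j=pd$ gives the hypothesis of (\ref{prescribed}).
\end{proof}

\para{Non-emptiness and dimension}\label{dimension}
Recall that $\sum d_i$ is divisible by $p$, that all $n_i\ge0$, and that $\cS(\bd)$ is the whole Frobenius stratum when $\bd$ is steep.

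\begin{thm}
If $r>p$, then $\cS(\bd)$ is empty. If $r<p$, it is non-empty. If $r=p$, it is non-empty exactly when $n$ is a sum of regular vectors. Whenever it is non-empty,
\[
\dim\cS(\bd)=g+\max\sum_{a=1}^s\bigl(1+\ell(m^{(a)})\bigr),
\]
where the maximum is over all decompositions $n=m^{(1)}+\dots+m^{(s)}$ into non-zero regular vectors, with $s\ge0$. In particular, non-emptiness and dimension depend only on $p$, $g$ and $\bd$, and not on the curve.
\end{thm}

\begin{proof}
The case $r>p$ was settled in (\ref{exhaustion}). Let $r\le p$. Partition $B$ according to the list $m^{(1)},\dots,m^{(s)}$ of non-zero values of $m(x)$, counted with repetition. There is one constructible piece for each decomposition of $n$, and it has dimension $g+s$. By (\ref{classification}), the fibers of $\gamma$ over this piece are empty unless all $m^{(a)}$ are regular. In that case they are all non-empty of dimension $\sum\ell(m^{(a)})$. This proves the criterion and the formula. If $r<p$, the standard basis vectors $\omega_i$ of $\mathbb Z^{r-1}$ are regular, so a decomposition always exists.
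\end{proof}

For $r\le p$, adding $p\omega_i$ to a vector preserves regularity and raises $\ell$ by $i(r-i)$. In particular
\begin{equation}\label{big}
p\omega_i\text{ is regular},\qquad \ell(p\omega_i)=i(r-i).
\end{equation}
Splitting $p\omega_i$ off a larger summand raises the sum in the theorem by one. So the maximum involves only the $p\omega_i$ and vectors with all entries less than $p$. This is a finite list that does not depend on $g$.

\para{A lower bound}\label{lower}
To control all the components we use deformation theory.

\begin{lem}
Every irreducible component of $\cS(\bd)$ has dimension at least $g+|n|$.
\end{lem}

\begin{proof}
For a flagged bundle $E$ on $X$ with degrees $\bd$, let $\mathfrak b\subset\mathfrak c\subset\mathcal End\,E$ be the sheaves of endomorphisms sending each $E^i$ into $E^i$, respectively into $E^{i-1}$. Such flagged bundles form a smooth stack of dimension $-\chi(\mathfrak b)$. Let $\mathcal G$ be the stack of flagged bundles with a transversal connection.

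Transversal connections form a torsor under $\mathfrak c\otimes\Omega$. Over a smooth affine chart of the stack of flagged bundles, represent the cohomology of $\mathfrak c\otimes\Omega$ by a map of vector bundles $\delta:K^0\to K^1$. Then $\mathcal G$ is defined in $K^0$ by an equation $\delta u=c$, where $c$ lifts the class of the torsor. The trace gives a surjection from $K^1$ to the trivial line bundle with fiber $H^1(X,\Omega)=k$. It kills the image of $\delta$, and it sends $c$ to $\pm\deg E$, which is zero in $k$. So only $\rk K^1-1$ equations are imposed, and at every point
\begin{align*}
\dim\mathcal G&\ge\chi(\mathfrak c\otimes\Omega)-\chi(\mathfrak b)+1\\
&=r(r+1)(g-1)+\sum_i(n_i+1-g)+1=(r^2+1)(g-1)+|n|+1 .
\end{align*}

Let $\mathcal C$ be the stack of bundles with connection on $X$, and $\mathcal B$ the stack of stable bundles of rank $r$ and degree $d$ on $X'$. For $V\in\mathcal B$, the de Rham cohomology of $\mathcal End\,F^*V$ has $h^0=1$ by Cartier's theorem, and $h^2=1$ by duality. So $h^1-h^0=2r^2(g-1)+1$. This is the dimension of the tangent space of a smooth chart of $\mathcal C$ at $F^*V$, minus the relative dimension of the chart. The diagonal of the chart is locally defined by as many equations as the dimension of that tangent space. Hence, at every point,
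\[
\dim(\mathcal G\times_{\mathcal C}\mathcal B)\ge\dim\mathcal G+r^2(g-1)-\bigl(2r^2(g-1)+1\bigr)\ge g-1+|n| .
\]
The reduction of this fiber product is a $\mathbb G_m$-gerbe over $\cS(\bd)$, and the lemma follows.
\end{proof}

\para{The expected dimension}\label{threshold}
Put $h=\lfloor r^2/4\rfloor$.

\begin{lem}
If $p>h$, every non-zero regular vector $m$ satisfies $1+\ell(m)\le|m|$.
\end{lem}

\begin{proof}
Write $e_i=pq_i+a_i$ as in (\ref{exponents}), and put $q=q_r$. If $q=0$, then $\ell(m)=0$ and there is nothing to prove. Let $q\ge1$. We have
\[
\ell(m)=\sum_{i<j}(q_j-q_i)-\#\{(i,j):i<j,\ a_i>a_j\}.
\]
The first term equals $\sum_{c=1}^qb_c(r-b_c)$, where $b_c=\#\{i:q_i<c\}$. It is therefore at most $qh$. The $a_i$ are distinct and non-negative, so at least $r-1-a_r$ of them exceed $a_r$. Since $|m|=pq+a_r-(r-1)$, we get
\[
\ell(m)\le qh-(r-1-a_r)=|m|-q(p-h)\le|m|-1 .\qedhere
\]
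\end{proof}

\begin{thm}
Let $X$ be any smooth projective curve of genus $g\ge2$ over $k$.
\begin{enumerate}
\item[\rm(i)] If $p>r^2/4$, then every $\cS(\bd)$ is non-empty and of pure dimension $g+|n|$.
\item[\rm(ii)] Suppose $r\le p\le r^2/4$. For every integer $c\ge1$ with $cp<2g-2$, there is a steep $\bd$ with $n=cp\,\omega_{\lfloor r/2\rfloor}$, and
\[
\dim\cM(\bd)\ge g+|n|+c(h+1-p)>g+|n| .
\]
\item[\rm(iii)] If $r<p\le r^2/4$ and $n_{\lfloor r/2\rfloor}\ge p$, then $\cS(\bd)$ has irreducible components of different dimensions.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The hypothesis gives $r<p$, unless $p=r$ is $2$ or $3$. In those two cases the condition $p\mid\sum d_i$ says that $n_1$ is even, respectively that $n_1\equiv n_2\pmod3$. Then $n$ is a sum of copies of the regular vector $(2)$, respectively of the regular vectors $(1,1)$, $(3,0)$, $(0,3)$. So $\cS(\bd)\ne\emptyset$ in all cases. By (\ref{dimension}) and the lemma its dimension is at most $g+|n|$. Now apply (\ref{lower}).

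(ii) Take $d_1=-(r-1)(g-1)$, and let $n$ determine the other $d_i$. Their sum is $-cp\lceil r/2\rceil$. They increase and are steep because $cp<2g-2$. Decompose $n$ into $c$ copies of $p\omega_{\lfloor r/2\rfloor}$. By (\ref{dimension}) and \eqref{big}, the dimension is at least $g+c(1+h)$.

(iii) Over the open subset of $B$ where $\sum D_i$ is reduced, $\gamma$ is surjective with finite fibers. So $\cS(\bd)$ has a component of dimension $g+|n|$. Decomposing $n$ into one copy of $p\omega_{\lfloor r/2\rfloor}$ and $|n|-p$ basis vectors gives $\dim\cS(\bd)\ge g+|n|+h+1-p$, which is larger.
\end{proof}

In the remaining case $r>p$, all steep strata are empty. This proves the equivalence stated in the introduction.

\para{Fixing the determinant}
The group $\Pic^0(X')$ acts on $\cS(\bd)$ by tensor product, and it permutes the fibers of $\det:\cS(\bd)\to\Pic^d(X')$ transitively. Hence (\ref{dimension}) and (\ref{threshold}) hold for any fixed determinant of degree $d$, with all dimensions lowered by $g$.

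\para{A variant}
The Quot schemes of $F_*L$ themselves never have excess dimension.

\begin{cor}
Let $2\le r\le p$ and $w=r\deg L+r(r-1)(g-1)-pd$. Then $\Quot^{r,d}(F_*L)$ is non-empty exactly when $w\ge0$, and it then has pure dimension $w$.
\end{cor}

\begin{proof}
The condition $w\ge0$ is necessary by \eqref{plucker}. For sufficiency when $r<p$, apply (\ref{prescribed}) with exponents $(0,\dots,r-2,r)$ at $w$ distinct points. When $r=p$, take any subsheaf of colength $w/p$. By the deformation theory of Quot schemes, each component has dimension at least $\chi(V,F_*L/V)=w$.

A non-trivial exponent sequence satisfies $1+\ell(e)\le w(e)$. This is clear if all $q_i$ vanish. Otherwise it follows from $\ell(e)\le(r-1)\sum q_i$ and $w(e)\ge p\sum q_i$. The Wronskian divisor $\sum w(e(x))\,x$ defines a morphism from the Quot scheme to $\operatorname{Sym}^wX$. By (\ref{prescribed}), its fiber over a divisor supported at $s$ points has dimension at most $w-s$. Such divisors form a family of dimension $s$, so the Quot scheme has dimension at most $w$.
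\end{proof}

\para{Examples}
For $p=r=2$ and $\bd=(d-j,d+j)$ with $1\le j\le g-1$, we have $n=2(g-1-j)$. We recover the dimension $g+2(g-1-j)$ found in \cite{JRXY}.

Let $p=r=5$ and $g\ge3$. The vectors $n=(1,0,0,1)$ and $n=(0,1,1,0)$ both give steep polygons, with all gaps at most $2g-2$ and total degree divisible by $5$. The first vector is regular, with exponents $(0,2,3,4,6)$, and its stratum has dimension $g+2$. The second stratum is empty, since none of $\omega_2$, $\omega_3$, $\omega_2+\omega_3$ is regular.

Still for $p=r=5$, the vector $(0,m,0,0)$ is regular exactly when $5\mid m$, and then $\ell=6m/5$. So for $5c<2g-2$ the stratum with $n=(0,5c,0,0)$ has dimension $g+7c$, while the expected dimension is $g+5c$. For instance, on every curve of genus $4$ in characteristic $5$, the Frobenius stratum with slopes $(-12,-6,-5,1,7)$ has dimension $11$ instead of $9$.

\end{document}
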